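\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hs}{H^{0,s}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\title[Uniform local existence for rotating fluids]{A Short Proof of Uniform Local Existence for Inhomogeneous Rotating Fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a fluid in $\R^3$ with horizontal viscosity, rotating around a vector $B(t,x_1)$. Majdoub and Paicu proved that, for data in $H^{0,s}$ or in $H^s$ with $s>1/2$, a unique strong solution exists up to a time independent of the Rossby number. We derive this theorem from one energy inequality, valid for a whole class of Fourier weights. The proof uses no dyadic decomposition, no paraproduct and no splitting of the solution. It also gives an explicit lifespan, and global existence for small data.
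\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the uniform local existence theorem of M.~Majdoub and M.~Paicu \cite{MP} for the system
\[
(IRF^\eps)\quad
\begin{cases}
\partial_tu+u\cdot\nabla u-\nu_h\Delta_hu-\nu_v\partial_3^2u+\dfrac1\eps\,u\times B+\nabla p=0,\\
\dv u=0,\\
u|_{t=0}=u_0,
\end{cases}
\]
set in $\R^3$. Here $\nu_h>0$ and $\nu_v\ge0$ are the viscosities and $\eps>0$ is the Rossby number. The index $h$ refers to the variables $x_h=(x_1,x_2)$. The rotation vector $B=B(t,x_h)$ is smooth, and its derivatives of order at least one are bounded. We do not require $B$ itself to be bounded, so that $B=(1+\beta x_2)e_3$ is allowed. We write $\Hs=L^2(\R^2_{x_h};H^s(\R_{x_3}))$.

We begin with what is known when $B$ is constant. Fast rotation on the torus was studied by A.~Babin, A.~Mahalov and B.~Nicolaenko \cite{BMN}. In the whole space and without vertical viscosity, J.-Y.~Chemin, B.~Desjardins, I.~Gallagher and E.~Grenier \cite{CDGG} constructed solutions in $\Hs$ for $s>1/2$. For $B=0$, D.~Iftimie \cite{If} proved uniqueness in this range, and M.~Paicu \cite{Pa} treated the critical Besov space. Recently Z.~Feng, Y.~Wang and J.~Wu \cite{FWW} determined the sharp range of isotropic Sobolev spaces, by dyadic methods.

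When $B$ varies, horizontal derivatives of the Coriolis term produce errors of size $1/\eps$ in the energy estimates. Weak solutions and their limit were studied by I.~Gallagher and L.~Saint-Raymond \cite{GR}, and strong solutions in \cite{MP}. For large data, the proof in \cite{MP} solves a linear system with truncated data and then controls the remainder through four trilinear terms, using earlier anisotropic product laws. A further product law, proved by estimating eight paradifferential terms, propagates the $H^s$ regularity. O.~Bejaoui \cite{Be} follows the same scheme for axisymmetric flows outside a cylinder.

Here all these estimates are replaced by a single inequality, Lemma~\ref{key}, which follows from a change of variables in a Fourier integral. The uniform lifespan is obtained by using it twice. We also prove the existence, the uniqueness and the continuity in time of the solution, so that no earlier result on anisotropic fluids is needed.

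\subsection{Statement of the results}

Throughout, $s>1/2$ is fixed and $u_0\in\Hs$ is a divergence-free vector field. The positive constants $c$ and $C$ depend only on $s$. We look for solutions such that
\begin{equation}\label{class}
u\in C([0,T];\Hs),\qquad \nabla_hu\in L^2(0,T;\Hs).
\end{equation}
The first statement concerns small data.

\begin{thm}\label{small}
Let $B=B(t,x_h)$ and $\|u_0\|_{\Hs}\le c\nu_h$. For every $\eps>0$, the system $(IRF^\eps)$ has a unique global solution satisfying \eqref{class} for all $T>0$. Moreover, for all $t\ge0$,
\begin{equation}\label{smallbound}
\|u(t)\|_{\Hs}^2+\nu_h\int_0^t\|\nabla_hu\|_{\Hs}^2\,d\tau\le\|u_0\|_{\Hs}^2 .
\end{equation}
\end{thm}

We now come to the main theorem. Set $\xi'=(\xi_2,\xi_3)$ and
\[
\theta=1-\frac1{2s},\qquad
m_T(\xi)=\Big(\frac{\nu_hT|\xi'|^2}{1+\nu_hT|\xi'|^2}\Big)^{1/2},\qquad
\omega(T)=\|m_T(D)u_0\|_{L^2}.
\]
By dominated convergence, $\omega(T)\to0$ as $T\to0$.

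\begin{thm}\label{main}
Let $B=B(t,x_1)$. There is $T>0$ such that, for every $\eps>0$, the system $(IRF^\eps)$ has a unique solution satisfying \eqref{class}. One may take any $T$ for which
\begin{equation}\label{time}
\|u_0\|_{\Hs}^{4-\theta}\,\omega(T)^\theta\le c\,\nu_h^4 .
\end{equation}
In particular, $T$ is independent of $\eps$, $\nu_v$ and $B$.
\end{thm}

The case $B=B(t,x_2)$ follows by a rotation of the horizontal coordinates. Isotropic regularity persists on the same time interval.

\begin{thm}\label{iso}
In Theorem \ref{small} or Theorem \ref{main}, suppose in addition that $u_0\in H^s$. Then, for the same values of $T$ and every $\eps>0$,
\begin{equation}\label{classiso}
u\in C([0,T];H^s),\qquad \nabla_hu\in L^2(0,T;H^s).
\end{equation}
In Theorem \ref{main}, $T$ can then be chosen to depend only on $s$, $\nu_h$ and $\|u_0\|_{H^s}$.
\end{thm}

Let us describe the idea. Ladyzhenskaya's inequality contains the product $\|\partial_1u\|\,\|\partial_2u\|$, so the energy estimate closes as soon as $\partial_2u$ alone is small in $L^2([0,T]\times\R^3)$. This quantity is controlled by the energy with weight $m_T$. That energy is small at time zero when $T$ is small, and the Coriolis force does not affect it.

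Several ingredients are borrowed. The fact that multipliers in $\xi'$ commute with $B(t,x_1)$ is the key observation of \cite{MP}. The use of $\partial_3u_3=-\dv_hu_h$ comes from \cite{CDGG}, and the choice of $H^{0,-1/2}$ for uniqueness from \cite{If}. Our change of variables is a Fourier form of the classical commutator argument for the transport term, as in \cite{Ka}. Following the frequency profile of the data by means of a weight is the principle of frequency envelopes \cite{Ta}; see also \cite{AN}, and the weighted dyadic estimates of \cite{FWW}. The two horizontal derivatives are also kept apart in the lifespan bounds of \cite{HL}.

\begin{rem}
Theorems \ref{main} and \ref{iso} contain the two uniform existence results of \cite{MP}, namely Theorems 1.2 and 1.5 there. Theorems \ref{small} and \ref{iso} give the small data results, Theorems 1.1 and 1.4. (The first of these is stated with $2\nu_h$ in \eqref{smallbound}, but its proof gives $\nu_h$.) We neither use nor reprove the blow-up criterion in \cite[Theorem 1.3]{MP}. Like \cite{MP}, we do not treat large data when $B$ depends on both horizontal variables.
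\end{rem}

Section 2 collects notation and standard tools. In Section 3 we state the two nonlinear estimates and reduce the theorems to a bound on one time integral. This bound is checked for small data in Section 4 and for large data in Section 5. The nonlinear estimates are proved in Section 6. The appendix deals with two routine points concerning the Coriolis term.

\section{Notations and technical lemmas}

We write $\nu=\nu_h$, $\la y\ra=(1+|y|^2)^{1/2}$ and $\Lambda=\la D_3\ra$. The norm and the scalar product of $L^2(\R^3)$ are $\|\cdot\|$ and $\la\cdot,\cdot\ra$, so that $\|f\|_{\Hs}=\|\Lambda^sf\|$. All vector fields are real.

A \emph{test field} is a divergence-free field in $C_c^\infty(\R^3)$. A \emph{solution} of $(IRF^\eps)$ is a divergence-free field, weakly continuous in time with values in $L^2$ and equal to $u_0$ at $t=0$, which satisfies the first equation against test fields. Equivalently, the equation holds in distributions for some pressure.

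\subsection{Anisotropic inequalities}

Let $L^q_vL^p_h=L^q(\R_{x_3};L^p(\R^2_{x_h}))$. On $\R^2$, multiplying the two bounds $f^2\le2\int|f\partial_jf|\,dx_j$, $j=1,2$, and integrating gives Ladyzhenskaya's inequality
\begin{equation}\label{lady}
\|f\|_{L^4_h}^4\le4\|f\|_{L^2_h}^2\|\partial_1f\|_{L^2_h}\|\partial_2f\|_{L^2_h}.
\end{equation}
Consequently, on $\R^3$,
\begin{equation}\label{lady3}
\|f\|_{L^2_vL^4_h}\le C\|f\|^{1/2}\|\nabla_hf\|^{1/2}.
\end{equation}
Since $s>1/2$, the operator $\Lambda^{-s}$ is the convolution in $x_3$ with a function of $L^2(\R)$. Hence
\begin{equation}\label{sob}
\|\Lambda^{-s}f\|_{L^\infty_vL^p_h}\le C\|f\|_{L^2_vL^p_h}\qquad(p=2,4).
\end{equation}
For $p=2$, rescaling in $x_3$ and optimizing yields
\begin{equation}\label{interp}
\|f\|_{L^\infty_vL^2_h}\le C\|f\|^\theta\|f\|_{\Hs}^{1-\theta}.
\end{equation}

\subsection{Weights}

\begin{defi}
A \emph{weight} is a function $m(\xi)=\rho(|\Pi\xi|)$, where $\Pi\xi$ is one of $\xi_3$, $\xi'$, $\xi$, and where $\rho$ is continuous on $[0,\infty)$, positive and $C^1$ on $(0,\infty)$, with
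\[
0\le r\rho'(r)\le k\rho(r),\qquad k=s+1.
\]
We set $\|f\|_m=\|m(D)f\|$ and $\la f,g\ra_m=\la f,m(D)^2g\ra$.
\end{defi}

Thus $\rho(r)$ is nondecreasing and $\rho(r)/r^k$ is nonincreasing. The function $m_T$ is a weight. So are $q_N(|\xi_3|)$ and $q_N(|\xi|)$, where
\[
q_N(r)=\frac{\la r\ra^{s+1}}{(N^2+r^2)^{1/2}},\qquad N\ge1.
\]
For $N=1$ these two give the norms of $\Hs$ and $H^s$. For large $N$ they measure the high frequencies, since
\begin{equation}\label{qN}
q_N\le q_1,\qquad \lim_{N\to\infty}q_N(r)=0,\qquad q_1(r)\le\sqrt2\,q_N(r)\ \text{ for }r\ge N.
\end{equation}

\subsection{The Coriolis term}

The next two lemmas are proved in the appendix. The first one serves only for Theorem \ref{iso}. The second one is classical when $B$ is bounded.

\begin{lem}\label{comm}
Let $b$ be a smooth bounded function on $\R^3$ with bounded derivatives, and let $m=q_N(|\xi|)$. Then
\[
\|[m(D),b]f\|\le C_bN^{-1}\|f\|_{H^s},
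\]
where $C_b$ depends only on $s$ and on bounds for the derivatives of $b$ of order at least one.
\end{lem}

\begin{lem}\label{energy}
Let $z\in L^2(0,T;H^1)$ be divergence-free and weakly continuous from $[0,T]$ to $L^2$, and let $F\in L^2(0,T;H^{-1})$. Suppose that $\partial_tz+\eps^{-1}z\times B=F$ against test fields. Then $z\in C([0,T];L^2)$ and
\[
\|z(t)\|^2=\|z(0)\|^2+2\int_0^t\la F,z\ra\,d\tau .
\]
\end{lem}

\section{Energy estimates and propagation of regularity}

The whole paper rests on the following inequality, in which the factor $g(u)$ and the constant do not depend on the weight.

\begin{lem}\label{key}
Let $m$ be a weight, and let $u\in L^2$ be a divergence-free field with compactly supported Fourier transform. Then
\[
|\la u\cdot\nabla u,u\ra_m|\le C\,g(u)^{1/4}\,\|u\|_m^{1/2}\|\nabla_hu\|_m^{3/2},
\]
where
\[
g(u)=\|u\|_{\Hs}^2\,\|\nabla_hu\|_{\Hs}^{2-\theta}\,\|\partial_2u\|^\theta .
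\]
\end{lem}

For uniqueness we need a companion estimate. Put
\[
[u]=\|u\|_{\Hs}^{1/2}\|\nabla_hu\|_{\Hs}^{1/2}.
\]
By \eqref{lady3} and \eqref{sob}, $\|u\|_{L^4}\le C[u]$.

\begin{lem}\label{diff}
Let $u,v$ be divergence-free, with $u,v,\nabla_hu,\nabla_hv\in\Hs$, and let $z=\Lambda^{-1/2}(u-v)$. Then
\[
|\la u\otimes u-v\otimes v,\nabla\Lambda^{-1/2}z\ra|
\le C([u]+[v])\,\|z\|^{1/2}\big(\|z\|+\|\nabla_hz\|\big)^{3/2}.
\]
\end{lem}

Both lemmas are proved in Section 6. We apply the first one to the Friedrichs approximations of the system.

Let $J_n$ be the orthogonal projection of $L^2$ onto the divergence-free fields with spectrum in $\{|\xi|\le n\}$. Let $B_n=B/\la B/n\ra$. This field depends on the same variables as $B$, satisfies $|B_n|\le n$, and tends to $B$ locally uniformly. Its derivatives of order at least one are bounded uniformly in $n$. Consider
\[
\partial_tu_n=J_n\big(\nu\Delta_hu_n+\nu_v\partial_3^2u_n-u_n\cdot\nabla u_n-\eps^{-1}u_n\times B_n\big),\qquad u_n(0)=J_nu_0.
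\]
This is a locally Lipschitz differential equation in $J_nL^2$. Its solution is global because $\|u_n\|$ does not increase. For every weight $m$,
\begin{equation}\label{basic}
\frac12\frac d{dt}\|u_n\|_m^2+\nu\|\nabla_hu_n\|_m^2
\le|\la u_n\cdot\nabla u_n,u_n\ra_m|+\frac1\eps|\la u_n\times B_n,u_n\ra_m|.
\end{equation}
Lemma \ref{key} and Young's inequality give
\begin{equation}\label{ode}
\frac d{dt}\|u_n\|_m^2+\nu\|\nabla_hu_n\|_m^2\le G_n\|u_n\|_m^2+\frac2\eps|\la u_n\times B_n,u_n\ra_m|,
\end{equation}
where $G_n=C\nu^{-3}g(u_n)$ is the same for all weights.

Suppose that $m$ depends only on $\xi_3$, or that $B=B(t,x_1)$ and $m$ depends only on $\xi'$. Then $m(D)$ commutes with multiplication by $B_n$, so the Coriolis term vanishes. For such weights, Gronwall's lemma shows that
\begin{equation}\label{gron}
\int_0^tG_n\le1\quad\Longrightarrow\quad
\|u_n(t)\|_m^2+\nu\int_0^t\|\nabla_hu_n\|_m^2\le e\,\|u_0\|_m^2 .
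\end{equation}

\begin{prop}\label{reduce}
Let $B=B(t,x_h)$ and $\eps>0$, and suppose that $\int_0^TG_n\le1$ for all $n$. Then $(IRF^\eps)$ has a unique solution satisfying \eqref{class}, and it is the weak limit of a subsequence of $(u_n)$. If $u_0\in H^s$, it also satisfies \eqref{classiso}.
\end{prop}

\begin{proof}\quad

\noindent$\bullet$ {\bf Existence.}
By \eqref{gron}, $u_n$ is bounded in $L^\infty(0,T;\Hs)$ and $\nabla_hu_n$ in $L^2(0,T;\Hs)$. In particular $u_n$ is bounded in $L^2(0,T;H^{1/2})$. For a test field $\phi$,
\[
\frac d{dt}\la u_n,\phi\ra=\la u_n,\nu\Delta_h\phi+\nu_v\partial_3^2\phi\ra+\la u_n\otimes u_n,\nabla J_n\phi\ra-\frac1\eps\la u_n\times B_n,J_n\phi\ra .
\]
Replacing $J_n\phi$ by $\phi$ changes the right-hand side by $o(1)$, uniformly in time, because $\|\nabla(J_n\phi-\phi)\|_{L^\infty}$ and $n\|J_n\phi-\phi\|$ tend to zero. The right-hand side is therefore bounded on $[0,T]$.

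By Ascoli's theorem, along a subsequence, $u_n(t)\rightharpoonup u(t)$ in $L^2$ for every $t$, with $u$ weakly continuous. By Rellich's theorem and dominated convergence, $u_n\to u$ in $L^2(0,T;H^{-1}_{loc})$. Interpolation with the $H^{1/2}$ bound gives convergence in $L^2(0,T;L^2_{loc})$. Hence $u$ is a solution. It inherits the bounds on $u_n$ by weak lower semicontinuity.

\smallskip
\noindent$\bullet$ {\bf Continuity in time.}
For any solution with these bounds, $u\otimes u\in L^2(0,T;L^2)$ and $z=\Lambda^{-1/2}u\in L^2(0,T;H^1)$. The operator $\Lambda^{-1/2}$ is the convolution in $x_3$ with an integrable function, so it commutes with $B$. Thus Lemma \ref{energy} applies to $z$, with
\[
F=\nu\Delta_hz+\nu_v\partial_3^2z-\Lambda^{-1/2}\dv(u\otimes u).
\]
It follows that $\mathbf 1_{|D_3|\le N}u$ is continuous in $\Hs$ for every $N$. On the other hand, \eqref{qN} and \eqref{gron} with $m=q_N(|\xi_3|)$ give
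\[
\sup_{[0,T]}\|\mathbf 1_{|D_3|>N}u\|_{\Hs}^2\le2e\,\|q_N(|D_3|)u_0\|^2\longrightarrow0\qquad(N\to\infty).
\]
So $u\in C([0,T];\Hs)$.

\smallskip
\noindent$\bullet$ {\bf Uniqueness.}
Let $u$ and $v$ be two solutions satisfying \eqref{class}. Lemma~\ref{energy} applies in the same way to $z=\Lambda^{-1/2}(u-v)$. With Lemma \ref{diff} and Young's inequality, it gives
\[
\frac d{dt}\|z\|^2\le C_\nu\big(1+[u]^4+[v]^4\big)\|z\|^2 .
\]
The coefficient is integrable and $z(0)=0$, so $z=0$.

\smallskip
\noindent$\bullet$ {\bf Isotropic regularity.}
Let $u_0\in H^s$ and $m=q_N(|\xi|)$. Since $(m(D)u_n)\times B_n$ is orthogonal to $m(D)u_n$, Lemma \ref{comm} bounds the last term of \eqref{ode} by $C_B(\eps N)^{-1}\|u_n\|_{H^s}^2$. For $N=1$, Gronwall's lemma gives
\[
\|u_n(t)\|_{H^s}^2+\nu\int_0^t\|\nabla_hu_n\|_{H^s}^2\le M:=e^{1+C_BT/\eps}\|u_0\|_{H^s}^2 .
\]
For general $N$ it then gives
\[
\|u_n(t)\|_m^2\le e\Big(\|q_N(|D|)u_0\|^2+\frac{C_BTM}{\eps N}\Big).
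\]
Both bounds pass to $u$. The second one shows that $\mathbf 1_{|D|>N}u$ tends to zero in $H^s$, uniformly on $[0,T]$. As $u$ is continuous in $L^2$, we obtain \eqref{classiso}.
\end{proof}

\section{Global solutions for small data}

\begin{proof}[Proof of Theorem \ref{small}]
We have $g(u)\le\|u\|_{\Hs}^2\|\nabla_hu\|_{\Hs}^2$. So \eqref{basic} and Lemma~\ref{key}, with $m=\la\xi_3\ra^s$, give
\[
\frac d{dt}\|u_n\|_{\Hs}^2+2\nu\|\nabla_hu_n\|_{\Hs}^2\le C\|u_n\|_{\Hs}\|\nabla_hu_n\|_{\Hs}^2 .
\]
If $Cc<1$, a continuity argument shows that $C\|u_n\|_{\Hs}<\nu$ at all times, and that $u_n$ satisfies \eqref{smallbound}. Hence
\[
\int_0^\infty G_n\le C\nu^{-4}\|u_0\|_{\Hs}^4\le1
\]
for $c$ small. Proposition \ref{reduce} applies for every $T$, and \eqref{smallbound} passes to the limit.
\end{proof}

\section{The uniform lifespan}

\begin{proof}[Proof of Theorem \ref{main}]
Let $T$ satisfy \eqref{time} and put $A=\|u_0\|_{\Hs}$. Suppose that $t\le T$ and $\int_0^tG_n\le1$. By \eqref{gron} with $m=\la\xi_3\ra^s$,
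\[
\sup_{[0,t]}\|u_n\|_{\Hs}^2\le eA^2,\qquad \nu\int_0^t\|\nabla_hu_n\|_{\Hs}^2\le eA^2 .
\]
Since $B=B(t,x_1)$, we may also use \eqref{gron} with $m=m_T$. The function $y\mapsto y/(1+y)$ is increasing and $\xi_2^2\le|\xi'|^2$, so
\[
\nu\xi_2^2\le\Big(\frac1T+\nu\xi_2^2\Big)m_T(\xi)^2 .
\]
Therefore
\[
\nu\int_0^t\|\partial_2u_n\|^2\le\sup_{[0,t]}\|u_n\|_{m_T}^2+\nu\int_0^t\|\nabla_hu_n\|_{m_T}^2\le2e\,\omega(T)^2 .
\]
H\"older's inequality in time now gives
\[
\int_0^tG_n\le\frac{CA^2}{\nu^3}\Big(\frac{A^2}\nu\Big)^{1-\theta/2}\Big(\frac{\omega(T)^2}\nu\Big)^{\theta/2}
=\frac{CA^{4-\theta}\omega(T)^\theta}{\nu^4}\le\frac12,
\]
provided that the constant $c$ in \eqref{time} is small. The function $t\mapsto\int_0^tG_n$ is continuous and vanishes at $0$, so it cannot reach the value $1$ on $[0,T]$. This holds for all $n$ and $\eps$, and Proposition \ref{reduce} concludes the proof.
\end{proof}

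\begin{proof}[Proof of Theorem \ref{iso}]
The hypothesis of Proposition \ref{reduce} has been checked in both cases, so \eqref{classiso} holds. Let $\sigma=\min(s,1)$. From $y/(1+y)\le y^\sigma$ we get $\omega(T)\le(\nu T)^{\sigma/2}\|u_0\|_{H^s}$. Hence \eqref{time} holds whenever
\[
(\nu T)^{\sigma\theta/2}\,\|u_0\|_{H^s}^4\le c\nu^4 .\qedhere
\]
\end{proof}

\section{Proofs of Lemmas \ref{key} and \ref{diff}}

Let $\int_\Gamma$ denote integration over $\{\xi+\eta+\zeta=0\}$, normalized so that
\[
\int_{\R^3}f_1f_2f_3\,dx=\int_\Gamma\hat f_1(\xi)\hat f_2(\eta)\hat f_3(\zeta).
\]
It is invariant under permutations of $\xi,\eta,\zeta$. We shall use the condition $\zeta\cdot\hat u(\zeta)=0$ in two ways.

First, $\hat u(\zeta)\cdot\xi=-\hat u(\zeta)\cdot\eta$ on $\Gamma$. Exchanging $\xi$ and $\eta$ in the region $|\Pi\eta|>|\Pi\xi|$, we find, for any field $w$ and any symbol $M$,
\begin{multline}\label{swap}
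\int_\Gamma(\hat u(\zeta)\cdot\xi)\,M(\xi)\,\hat w(\xi)\cdot\hat w(\eta)\\
=\int_{\Gamma\cap\{|\Pi\eta|\le|\Pi\xi|\}}(\hat u(\zeta)\cdot\eta)\,\big(M(\eta)-M(\xi)\big)\,\hat w(\xi)\cdot\hat w(\eta),
\end{multline}
provided that the first integral converges absolutely.

Second, $|\zeta_3\hat u_3(\zeta)|\le|\zeta_h||\hat u_h(\zeta)|$, so that $|\zeta||\hat u_3(\zeta)|\le2|\zeta_h||\hat u(\zeta)|$. If $R>0$ and $R\ge|\eta_3|$, then $|\hat u(\zeta)\cdot\eta|\le|\hat u(\zeta)||\eta_h|+|\hat u_3(\zeta)|R$. Hence
\begin{equation}\label{null}
\min\Big(1,\frac{|\zeta|}R\Big)\,|\hat u(\zeta)\cdot\eta|\le\big(|\eta_h|+2|\zeta_h|\big)|\hat u(\zeta)| .
\end{equation}
This is the step which trades the vertical derivative for a horizontal one.

\begin{proof}[Proof of Lemma \ref{key}]
Up to a factor of modulus one, $\la u\cdot\nabla u,u\ra_m$ is the integral \eqref{swap} with $w=u$ and $M=m^2$. Let $r=|\Pi\eta|\le R=|\Pi\xi|$. Then $|\eta_3|\le R$ and $R-r\le|\zeta|$. Since $(r/R)^k\le\rho(r)/\rho(R)\le1$,
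\[
0\le m(\xi)^2-m(\eta)^2\le m(\xi)^2\Big(1-\frac{r^{2k}}{R^{2k}}\Big)\le2k\,m(\xi)^2\min\Big(1,\frac{|\zeta|}R\Big).
\]
Writing $P=|\hat u(\xi)||\hat u(\eta)||\hat u(\zeta)|$, we deduce from \eqref{null} that
\[
|\la u\cdot\nabla u,u\ra_m|\le C\int_\Gamma\big(|\eta_h|+|\zeta_h|\big)\,m(\xi)^2\,P .
\]
As $\rho(2r)\le2^k\rho(r)$, we have $m(\xi)\le2^k(m(\eta)+m(\zeta))$. By the symmetry between $\eta$ and $\zeta$, we may thus replace $m(\xi)^2$ by $m(\xi)m(\eta)$. Next we use $|\zeta_h|\le|\xi_h|+|\eta_h|$ and the symmetry between $\xi$ and $\eta$. Define $U$ by $\hat U=|\hat u|$, and let $V=m(D)U$. We arrive at
\begin{align*}
|\la u\cdot\nabla u,u\ra_m|
&\le C\int_\Gamma|\xi_h|\,m(\xi)m(\eta)\,P
=C\int_{\R^3}(|D_h|V)\,V\,U\,dx\\
&\le C\|\nabla_hV\|\,\|V\|_{L^2_vL^4_h}\,\|U\|_{L^\infty_vL^4_h}.
\end{align*}
The function $U$ has the same weighted $L^2$ norms as $u$. By \eqref{lady3}, the product of the first two norms is at most $C\|u\|_m^{1/2}\|\nabla_hu\|_m^{3/2}$. By \eqref{lady} and \eqref{interp},
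\[
\|U\|_{L^\infty_vL^4_h}^4\le4\|U\|_{L^\infty_vL^2_h}^2\|\partial_1U\|_{L^\infty_vL^2_h}\|\partial_2U\|_{L^\infty_vL^2_h}\le Cg(u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{diff}]
Let $w=u-v$, so that $u\otimes u-v\otimes v=u\otimes w+w\otimes v$. The quantity to be bounded is $|I_1+I_2|$, where
\[
I_1=\int_\Gamma\frac{\hat u(\zeta)\cdot\xi}{\la\xi_3\ra}\,\hat w(\xi)\cdot\hat w(\eta),\qquad
I_2=\int_\Gamma\frac{\hat w(\eta)\cdot\xi}{\la\xi_3\ra}\,\hat w(\xi)\cdot\hat v(\zeta).
\]
These integrals converge absolutely. Indeed $|\xi|/\la\xi_3\ra\le\la\xi_h\ra$, we have $\la D_h\ra w\in L^2$, and the inverse Fourier transforms of $|\hat u|,|\hat v|,|\hat w|$ belong to $L^4$.

To $I_1$ we apply \eqref{swap} with $\Pi\xi=\xi_3$, and then \eqref{null} with $R=\la\xi_3\ra$, noting that for $|\eta_3|\le|\xi_3|$,
\[
0\le\frac1{\la\eta_3\ra}-\frac1{\la\xi_3\ra}\le\frac1{\la\eta_3\ra}\min\Big(1,\frac{|\zeta|}{\la\xi_3\ra}\Big).
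\]
For $I_2$, the condition $\dv w=0$ gives $\la\eta_3\ra|\hat w_3(\eta)|\le\la\eta_h\ra|\hat w(\eta)|$, whence
\[
\frac{|\hat w(\eta)\cdot\xi|}{\la\xi_3\ra}\le\Big(\frac{|\xi_h|}{\la\xi_3\ra}+\frac{\la\eta_h\ra}{\la\eta_3\ra}\Big)|\hat w(\eta)| .
\]
Let $a=|\hat u|+|\hat v|$. Using $|\zeta_h|\le|\xi_h|+|\eta_h|$ and the symmetry between $\xi$ and $\eta$, we obtain
\[
|I_1|+|I_2|\le C\int_\Gamma\la\xi_h\ra\Big(\frac{\la\xi_3\ra^{1/2}}{\la\eta_3\ra^{1/2}}+\frac{\la\eta_3\ra^{1/2}}{\la\xi_3\ra^{1/2}}\Big)|\hat z(\xi)||\hat z(\eta)|\,a(\zeta).
\]
Since $s>1/2$, we have
\[
\frac{\la\xi_3\ra^{1/2}}{\la\eta_3\ra^{1/2}}\le1+\frac{\la\zeta_3\ra^{1/2}}{\la\eta_3\ra^{1/2}}\le2+\frac{\la\zeta_3\ra^s}{\la\eta_3\ra^s},
\]
and likewise with $\xi$ and $\eta$ exchanged. Define $X,Y,Z$ by $\hat Z=|\hat z|$, $X=\la D_h\ra Z$ and $\hat Y=\la\zeta_3\ra^sa$. Then
\[
|I_1|+|I_2|\le C\int_{\R^3}\Big((\Lambda^{-s}X)\,Z\,Y+X\,(\Lambda^{-s}Z)\,Y+X\,Z\,(\Lambda^{-s}Y)\Big)dx .
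\]
In each term we use H\"older's inequality with horizontal exponents $(2,4,4)$, placing the factor which carries $\Lambda^{-s}$ in $L^\infty_v$ and the other two in $L^2_v$. By \eqref{sob}, the sum is at most $C\|X\|\,\|Z\|_{L^2_vL^4_h}\|Y\|_{L^2_vL^4_h}$. The lemma follows from \eqref{lady3}.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{comm}]
We use the Sobolev continuity of pseudodifferential operators \cite[Chapters 2 and 3]{Ku}: an operator whose amplitude satisfies $|\partial_{x,y}^\beta\partial_\xi^\alpha a(x,y,\xi)|\le C_{\alpha\beta}\la\xi\ra^{s-|\alpha|}$ for all $\alpha,\beta$ maps $H^s$ to $L^2$, with a norm bounded by a constant times the maximum of finitely many $C_{\alpha\beta}$.

Write $b(y)-b(x)$ by Taylor's formula and integrate by parts in $\xi$. This shows that $[m(D),b]$ has the amplitude
\[
-i\,\nabla m(\xi)\cdot\int_0^1\nabla b\big(x+\tau(y-x)\big)\,d\tau .
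\]
It remains to note that $|\partial^\alpha m(\xi)|\le C_\alpha N^{-1}\la\xi\ra^{s+1-|\alpha|}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{energy}]
Recall the Lions--Magenes lemma \cite[Chapter III, Lemma 1.2]{Te}. If $V\subset H\subset V'$ is a Hilbert triple, $y\in L^2(0,T;V)$ and $y'\in L^2(0,T;V')$, then $y$ has a representative in $C([0,T];H)$ and $\frac d{dt}\|y\|_H^2=2\la y',y\ra$. For bounded $B$ this proves the lemma, since $\la z\times B,z\ra=0$.

In general we only know that $|B|\le C_{B,T}\la x_h\ra$ on $[0,T]$, and we use a cut-off. It is enough to prove the identity, because continuity of the norm and weak continuity imply strong continuity. Smooth cut-offs in $\xi_3$ commute with $B$. We may therefore assume that $\hat z$ vanishes for $|\xi_3|<\kappa$, and let $\kappa\to0$ at the end. Let $H$ be the space of divergence-free $L^2$ fields with this property, and let $V=H\cap H^1$.

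The equation holds against every $\phi\in V$ such that $\la x_h\ra\phi\in L^2$. Indeed $\phi=\curl\psi$ with $\psi=-\Delta^{-1}\curl\phi\in H^2$. Truncating and mollifying $\psi$ produces test fields which tend to $\phi$ in $H^1$ and in $L^2(\la x_h\ra^2dx)$.

Let $\chi_R=\chi(x_h/R)$, where $R\ge1$ and $\chi\in C_c^\infty(\R^2)$ is real and equals $1$ on the unit disc. For $f\in H$, the Leray projection of $\chi_Rf$ is
\[
Kf=\chi_Rf-Ef,\qquad Ef=\nabla\Delta^{-1}(\nabla\chi_R\cdot f).
\]
On $\{|\xi_3|\ge\kappa\}$, the symbol $\xi/|\xi|^2$ and its derivatives in $\xi_h$ are bounded. So
\begin{equation}\label{E}
\|Ef\|_{H^1}+\|\la x_h\ra Ef\|\le C_\kappa\|\la x_h\ra\nabla\chi_R\cdot f\|\le C'_\kappa\|f\|_{L^2(|x_h|\ge R)}.
\end{equation}
Thus $K$ is self-adjoint on $H$, and $\la x_h\ra K$ is bounded for each $R$. Moreover, on both $H$ and $V$, $K$ is uniformly bounded and tends strongly to the identity as $R\to\infty$.

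Testing the equation against $K\phi$, $\phi\in V$, shows that $(Kz)'\in L^2(0,T;V')$. The Lions--Magenes lemma and the weak continuity of $Kz$ give, for all $t$,
\[
\|Kz(t)\|^2-\|Kz(0)\|^2=2\int_0^t\la F-\eps^{-1}z\times B,K^2z\ra\,d\tau .
\]
Now $K^2z=\chi_R^2z-\chi_REz-EKz$, and the first term is orthogonal to $z\times B$. By \eqref{E},
\[
|\la z\times B,K^2z\ra|\le C_{\kappa,B,T}\,\|z\|\big(\|z\|_{L^2(|x_h|\ge R)}+\|Kz\|_{L^2(|x_h|\ge R)}\big).
\]
The right-hand side is bounded, and it tends to zero at each time. Letting $R\to\infty$ proves the identity.
\end{proof}

\end{document}
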